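\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cr}{\mathfrak{C}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Ctot}{\mathcal{C}_{\mathit{tot}}}
\newcommand{\Cf}{\mathcal{C}_{\mathit{ftot}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\grh}{\mathrm{gr}_h}
\newcommand{\grq}{\mathrm{gr}_q}
\newcommand{\gBN}{g_{\mathit{BN}}}
\newcommand{\U}{\mathcal{U}}

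\begin{document}

\title[Decoration reversal and the geometric spectral sequence]{Decoration reversal and the perturbed geometric spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18}

\begin{abstract}
We give a short, self-contained proof that the Sarkar--Seed--Szab\'o complex is a chain complex and a link invariant. Its perturbation term is the identity plus the isomorphism that reverses the decoration at every crossing, and it commutes with Szab\'o's differential for this reason. A closed formula for the type E terms also gives a short proof that Szab\'o's differential squares to zero, and basepoint maps compute the localized homology.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kho00} categorified the Jones polynomial by a chain complex built on the cube of resolutions of a link diagram. Several useful theories come from perturbing its differential. Lee's perturbation \cite{Lee} led to Rasmussen's bound on the four-ball genus \cite{Ras}, and Bar-Natan's perturbation \cite{BN} plays the same role in characteristic two \cite{Tur,LS}. Szab\'o \cite{Sz} added terms along the higher faces of the cube and obtained a combinatorial analogue of the Ozsv\'ath--Szab\'o spectral sequence for branched double covers \cite{OS}. Sarkar, Seed and Szab\'o \cite{SSS} proved that the perturbations of Bar-Natan and Szab\'o are specializations of one link invariant. That invariant has since been applied to knotted surfaces \cite{Sal} and annular links \cite{TZ}, and its new terms have been characterized axiomatically \cite{Paul}.

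This paper gives a simpler proof of their theorem. Section~\ref{sec:background} recalls the definitions, which are all that we assume from \cite{Sz} and \cite{SSS}. Section~\ref{sec:construction} shows that the differential squares to zero, and Section~\ref{sec:invariance} proves invariance. Section~\ref{sec:properties} computes the localized homology, and Section~\ref{sec:concordance} deduces the genus bounds.

\subsection*{Construction} (Proposition~\ref{prop:main}) Let $\dd=\sum\dd_i$ be Szab\'o's differential and let $\hh=\sum\hh_i$ be the extension of Bar-Natan's perturbation defined in \cite{SSS}. The theorem is that
\[
\delta=\sum_{i\geq1}W^{i-1}(\dd_i+H\hh_i)
\]
is a differential over $\F[H,W]$. The existing proof consists of three case analyses. The first describes how $\dd$ depends on the decoration of the diagram \cite[Theorem~5.4]{Sz}. The second shows that $\dd^2=0$ \cite[Section~6]{Sz}. The third shows that $\hh$ commutes with $\dd$, by an induction that sorts the terms of the commutator into five new families of configurations and counts each family \cite[Section~3]{SSS}.

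The third can be omitted altogether. Let $h_c$ be Bar-Natan's perturbation at the crossing $c$. Reversing the decoration at $c$ conjugates $\dd$ by $1+h_c$. So reversing it at every crossing conjugates $\dd$ by
\[
\prod_c(1+h_c)=1+\hh .
\]
But the definition of $\dd$ is unchanged by reversing every decoration. Hence $\hh$ commutes with $\dd$.

A reader who grants Szab\'o's two theorems, as \cite{SSS} does, therefore needs only Lemma~\ref{lem:product} and Corollary~\ref{cor:commute} from Section~\ref{sec:construction}. The rest of that section proves those two theorems as well. It expresses the most complicated terms of $\dd$, those of type E, as conjugates of multiplication operators.

\subsection*{Properties} We also prove the three properties listed in the introduction of \cite{SSS}.
\begin{itemize}[leftmargin=*]
\item (Proposition~\ref{prop:invariance}) The bigraded homotopy type of the complex is a link invariant. The reduced subcomplex and quotient complex, with their maps to and from the full complex, are invariants of pointed links.
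\item (Proposition~\ref{prop:rank}) After $H$ is inverted, the homology is free with a basis indexed by the orientations of the link. An eigenvalue argument replaces the computation for unions of Hopf links and the auxiliary cobordism used in \cite{SSS}.
\item (Proposition~\ref{prop:genus}) Each generalized $s$-invariant bounds the four-ball genus.
\end{itemize}
The first and third are proved by the usual methods of Khovanov and Rasmussen, as in \cite{Sz,SSS}, and we claim no new idea there. The outside results used in the paper are Reidemeister's theorem and two standard facts on Bar-Natan homology, stated in Section~\ref{sec:properties}.

\subsection*{Motivation} The argument above presents $\delta$ as the Borel differential of an involution on Szab\'o's complex. A relation between Bar-Natan's perturbation and an involution was found in Floer theory by Lin \cite{Lin} and by Alishahi, Truong and Zhang \cite{ATZ}.

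Several ingredients are taken from earlier work. The maps $h_c$, their role in changing decorations, and the device of checking an identity in a convenient decoration are due to Szab\'o. The product rule for the $h_c$ and a formula for changing several decorations are in \cite[Section~3]{SSS}, where they serve to normalize the decoration during the induction. The new step is to change all decorations and use the symmetry of $\dd$. Our operators $e_z$ refine Seed's basepoint operator \cite{Seed}, and their terms of index zero are modelled on the vertical differential of Roberts' totally twisted homology \cite{Rob}. Cooper, Paul and Seguin \cite{CPS} obtained basepoint maps on Szab\'o's complex from a kink, as we do. For basepoint actions on spectral sequences see also \cite{HN}, and for the idempotent description of Lee's generators see \cite{BM}.

\section{Background}\label{sec:background}

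We work over $\F$ and write $[F,F']=FF'+F'F$. The setting is the following.

\begin{enumerate}[label=(X-\arabic*),leftmargin=*]
\item $D\subset S^2$ is a diagram of an oriented link. Its set of crossings is $\Cr$, with $n_+$ positive and $n_-$ negative. The crossings cut $D$ into \emph{edges}, and four half-edges meet at each crossing. For $u\subseteq\Cr$, let $D_u$ be the union of circles obtained by giving the crossings in $u$ the $1$-resolution and the others the $0$-resolution.

\item A \emph{generator} is a resolution $D_u$ with each circle labeled $1$ or $x$. An edge carries the label of its circle. The generators form a basis of $\Cx$, bigraded by
\[
\grh=|u|-n_-,\qquad \grq=n_+-2n_-+|u|+\#\{\text{circles labeled }1\}-\#\{\text{circles labeled }x\}.
\]
If an edge has a basepoint, $\Cx^-$ is spanned by the generators in which that edge is labeled $x$.

\item For $u\subseteq v$, the circles of $D_u$ and the surgery arcs at the crossings of $v\setminus u$ form a \emph{configuration}. Its \emph{index} is the number of arcs. The circles of $D_u$ are its \emph{starting circles}. Those of $D_v$ are its \emph{ending circles}, and they carry the dual arcs. A circle that meets no arc or dual arc is \emph{passive}, and the others are \emph{active}. Connectedness always refers to the active part. A matrix entry from a generator over $u$ to one over $v$ corresponds to a \emph{labeled} configuration. An operator \emph{counts} the labeled configuration if this entry is $1$.

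\item If the surgeries are performed one at a time, each is a merge or a split. With $k$ arcs, $m$ starting circles and $n$ ending circles, the number of merges is $(k+m-n)/2$, whatever the order. A connected configuration with $m$ active starting circles has at least $m-1$ merges.

\item A \emph{decoration} orients the arc at each crossing. Dual arcs are oriented by a counterclockwise quarter turn. To form the \emph{dual} of a labeled configuration, take its ending circles and dual arcs, reflect the sphere, and exchange the labels $1$ and $x$. Duality exchanges merges with splits and reverses the order of composition.

\item Two arcs on one circle are \emph{linked} if their endpoints alternate. They then lie on opposite sides of the circle. Oriented linked pairs are of two kinds, Types 8 and 16 of \cite[Section~3]{Sz}, and we call the first kind \emph{positive}. Reversing one arc changes the kind, and duality preserves it.
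\end{enumerate}

A configuration has \emph{shape A} if it has two active starting circles and every arc joins one to the other. It has \emph{shape C} if it has one active starting circle, with arcs on both sides, and every arc is linked with every arc on the other side. In shape C the arcs on either side are parallel.

\begin{definition}[Szab\'o \cite{Sz}]\label{def:d}
The operator $\dd$ counts the labeled configurations of positive index whose passive labels are unchanged and whose active part has one of the following types.
\begin{enumerate}[leftmargin=4em]
\item[(A)] It has shape A, all arcs point to the same circle, and all labels are $1$.
\item[(C)] It has shape C, all linked pairs are positive, and all labels are $1$.
\item[(B),\,(D)] It is the dual of a configuration of type A or C, respectively.
\item[(E)] One starting circle $s$ is labeled $1$. Each arc either joins $s$ to a starting circle that is labeled $x$ and meets no other arc, or has both ends on $s$ and cuts off an ending circle that is labeled $1$ and meets no other dual arc. The one remaining ending circle is labeled $x$. The orientations satisfy the following condition, or satisfy it after all arcs are reversed:
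\begin{enumerate}
\item[($\mathrm{E}_+$)] the arcs of the first kind point to $s$, and the arcs of the second kind have their cut-off circles on their left.
\end{enumerate}
\end{enumerate}
\end{definition}

The proofs below apply equally if left and right are exchanged in type E, or if the other kind of linked pair is called positive.

\begin{definition}[Sarkar--Seed--Szab\'o \cite{SSS}]\label{def:h}
A connected labeled configuration is a \emph{tree} if all its surgeries are merges and all its labels are $x$. It is a \emph{dual tree} if all its surgeries are splits and all its labels are $1$. The operator $\hh$ counts the labeled configurations of positive index whose passive labels are unchanged and whose active part is a disjoint union of trees and dual trees.
\end{definition}

The parts $\dd_i$ and $\hh_i$ of index $i$ have bidegrees $(i,2i-2)$ and $(i,2i)$. Give $H$ and $W$ the bidegrees $(0,-2)$ and $(-1,-2)$, and set
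\[
\Ctot=\Cx\otimes\F[H,W],\qquad \delta=\sum_{i\geq1}W^{i-1}(\dd_i+H\hh_i).
\]
Then $\delta$ has bidegree $(1,0)$. At $H=0$ it is Szab\'o's differential, and at $W=0$ it is Bar-Natan's differential $\dd_1+H\hh_1$. No term changes the label of an edge from $x$ to $1$, so $\delta$ preserves $\Ctot^-=\Cx^-\otimes\F[H,W]$. The two reduced complexes are $\Ctot^-$ and $\Ctot/\Ctot^-$, up to shifts in $\grq$.

\section{Construction}\label{sec:construction}

\begin{proposition}\label{prop:main}
For every decorated diagram, $\hh^2=[\hh,\dd]=\dd^2=0$. Consequently $\delta^2=0$.
\end{proposition}

The proof is completed at the end of the section. We begin by factoring $\hh$. Let $h_c$ be the part of $\hh_1$ that changes the crossing $c$. It acts by $x\otimes x\mapsto x$ on a merge and by $1\mapsto1\otimes1$ on a split, and it kills the other labelings. A crossing can be changed only once, so $h_cFh_c=0$ for every operator $F$ considered below.

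\begin{lemma}\label{lem:product}
The $h_c$ commute and square to zero. Hence the operators $G_S=\prod_{c\in S}(1+h_c)$, for $S\subseteq\Cr$, are commuting involutions. Moreover $G_\Cr=1+\hh$.
\end{lemma}

\begin{proof}
The operator $h_c$ changes the label of no edge. If no edge of a labeled configuration changes its label, then the four half-edges at each arc have the same label, so the label is constant on each component. A product of distinct $h_c$ counts such a configuration, with these crossings as arcs, exactly when the components labeled $x$ have only merges and those labeled $1$ have only splits. This condition does not depend on the order of the factors, and it is the condition of Definition~\ref{def:h}.
\end{proof}

We write $G_c=1+h_c$ and $h_S=\prod_{c\in S}h_c$. Next we express the type E terms by means of these operators.

\begin{definition}
The \emph{mark} of a crossing is the half-edge at the head of its arc and on the right of the arc. Reversing the arc moves the mark to the opposite half-edge.

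A \emph{loop} $z$ is a closed curve in $D$ that occurs as a circle of some resolution, and $|z|$ is its set of edges. Let $\xi_z$ change the label of $z$ from $1$ to $x$ on each generator in which $z$ is a circle labeled $1$, and kill all other generators. Let $M(z)$ be the set of crossings whose marks lie on $z$, and put
\[
e_z=G_{M(z)}\,\xi_z\,G_{M(z)},\qquad \ee=\sum_z e_z .
\]
Let $\ba$ be the part of $\dd$ of types A and C, let $\bb$ be the part of types B and D, and put $\nn=\ba+\bb$. A bar denotes the same operator for the decoration with all arcs reversed.
\end{definition}

The operator $\nn$ changes the label of no edge, while $e_z$ and $\bar e_z$ change exactly the labels in $|z|$, from $1$ to $x$.

\begin{lemma}\label{lem:formula}
We have $\dd=\nn+\ee+\bar\ee$ and $\bar\nn=\nn$. In particular $\bar\dd=\dd$.
\end{lemma}

\begin{proof}
Expand $e_z$ as the sum of $h_P\xi_zh_Q$ over $P,Q\subseteq M(z)$, and consider a nonzero entry of one term. All crossings of $P\cup Q$ lie on $z$. When $h_P$ is applied, $z$ is labeled $x$, so the arcs of $P$ join $z$ to distinct circles labeled $x$. Dually, the dual arcs of $Q$ join $z$ to distinct circles labeled $1$. If $P\cup Q\neq\varnothing$, this is a configuration of type E, and the condition that its marks lie on $z$ is condition ($\mathrm{E}_+$).

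Conversely, a configuration of type E determines $P$, $Q$ and $z$, since $z$ is what remains of $s$ once the cut-off circles are split off. So the part of $\ee$ of positive index counts the configurations satisfying ($\mathrm{E}_+$), and that of $\bar\ee$ counts their reverses. Both have index-zero part $\sum_z\xi_z$, which cancels in the sum. Types A--D are visibly preserved by reversing all arcs.
\end{proof}

To treat $\ba$ we need a description of its shapes. Call an ending circle a \emph{leaf} if it contains exactly one endpoint of a dual arc.

\begin{lemma}\label{lem:shapes}
A connected configuration has shape A or C if and only if it has exactly one merge and no leaf.
\end{lemma}

\begin{proof}
In shape A with $k\geq2$ arcs, the ending circles are the $k$ bigons between neighboring arcs. For $k=1$ there is one ending circle, running along both sides of the arc. In shape C with $k$ arcs, the ending circles are the $k-2$ bigons between neighboring parallel arcs and one more circle, which runs along the outer sides of both families. In each case there is one merge and no leaf.

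Conversely, suppose there is one merge and no leaf. We claim that surgery along a single arc $e$ cannot separate the configuration into two pieces. If it did, one piece would have no merge. Its ending circles and dual arcs would form a tree in the sense of graph theory, attached to the rest only by the dual of $e$. That tree would contain a leaf.

There are at most two starting circles. If there are two, surgery along an arc with both ends on the same circle would leave three circles, still connected, and force two merges. So the shape is A.

If there is one, then by the claim every arc is linked with another. Suppose that arcs $e$ and $f$ on opposite sides are not linked. Surgery along both leaves three circles. These are connected by an arc linked with $e$ and an arc linked with $f$, which again forces two merges. So the shape is C.
\end{proof}

The next lemma is a termwise form of \cite[Theorem~5.4]{Sz}.

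\begin{lemma}\label{lem:conjugate}
Reversing the arc at $c$ replaces each of $e_z$, $\bar e_z$, $\ba$ and $\bb$, and hence $\dd$, by its conjugate under $G_c$.
\end{lemma}

\begin{proof}
If $z$ visits $c$ once, it contains exactly one of the two possible marks. Reversal then adds $c$ to $M(z)$ or removes it, which conjugates $e_z$ by $G_c$. If $z$ avoids $c$, then $h_c$ commutes with $\xi_z$. If $z$ visits $c$ twice, then $h_c\xi_z=\xi_zh_c=0$, because $h_c$ neither splits a circle labeled $x$ nor merges into a circle labeled $1$. In these last two cases $M(z)$ is unchanged and $G_c$ commutes with $e_z$. The same argument applies to $\bar e_z$.

The statement for $\bb$ is dual to the statement for $\ba$, which reads
\begin{equation}\label{eq:a}
\ba+\ba'=h_c\ba+\ba h_c,
\end{equation}
where $\ba'$ is defined with the arc at $c$ reversed. It suffices to compare the two sides on a labeled configuration $R$ that contains $c$ and is counted by one of the four terms. If $R$ is disconnected, then the left side vanishes, $c$ forms a component by itself, and the two terms on the right cancel. If $R$ is connected, then all its active labels are $1$, so $h_c$ can only split, and $R$ has exactly one merge. We apply Lemma~\ref{lem:shapes}. Let $R'$ and $R''$ be obtained from $R$ by deleting the arc $c$ and by performing its surgery, respectively. These are the configurations on which $\ba$ is evaluated in $h_c\ba$ and in $\ba h_c$.

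Suppose $R$ has a leaf, so that the left side vanishes. If the leaf belongs to an arc other than $c$, it is also a leaf of $R'$ and $R''$, and the right side vanishes. If it belongs to $c$, then $c$ is a split whether done first or last, and $R'$ and $R''$ agree up to a passive circle. The two terms on the right then cancel.

Suppose $R$ has shape A or C. If $c$ is its only arc, both sides vanish. Otherwise the left side is $1$ precisely when some orientation of $c$, necessarily unique, gives $R$ type A or C. There are two cases.
\begin{itemize}[leftmargin=*]
\item $R'$ has the same shape as $R$. Then $c$ is a split when done last, and $h_c\ba$ counts $R$ precisely when $R'$ has type A or C. This is the same condition. The term $\ba h_c$ vanishes: in shape A the arc $c$ is a merge when done first, and in shape C the configuration $R''$ has two circles and an arc with both ends on one of them.
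\item $R$ has shape C and $c$ is alone on its side. Then $R'$ has no merge, so $h_c\ba$ vanishes. The configuration $R''$ has shape A, so $\ba h_c$ counts $R$ precisely when the other arcs all point the same way. This is again the same condition.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:commute}
We have $\hh^2=0$ and $[\hh,\dd]=0$.
\end{corollary}

\begin{proof}
The operator $G_\Cr=1+\hh$ is an involution. Reversing the arcs one at a time gives $G_\Cr\dd G_\Cr=\bar\dd=\dd$.
\end{proof}

It remains to prove that $\dd^2=0$. By Lemma~\ref{lem:conjugate}, a polynomial identity in $\nn$, the $e_z$ and the $\bar e_z$ holds for all decorations once it holds for one. The proof of that lemma also shows that crossings visited twice by $z$ may be dropped from $M(z)$ in the definition of $e_z$. In particular $e_z=\xi_z$ if no crossing visited once by $z$ has its mark on $z$.

\begin{lemma}\label{lem:e}
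We have $[\ee,\bar\ee]=0$ and $[\nn,\ee]=\ee^2$.
\end{lemma}

\begin{proof}
If two loops share an edge, any product of their operators vanishes, since a label cannot change from $1$ to $x$ twice. If $z$ and $z'$ share no edge, put the mark off $z$ at each crossing visited once by $z$, and on $z'$ at each crossing visited once by $z'$. These requirements agree at a crossing visited by both. Then $e_z=\xi_z$ and $\bar e_{z'}=\xi_{z'}$, which commute. This proves the first identity.

For the second, we group terms by the set $T$ of edges whose labels change. We must show that
\begin{equation}\label{eq:T}
\sum_{|z|=T}[\nn,e_z]=\sum_{|z|\sqcup|z'|=T}e_ze_{z'},
\end{equation}
where the pairs $(z,z')$ are ordered. We may assume that at each crossing $T$ contains no half-edge, two adjacent half-edges, or all four, since otherwise both sums are empty. Choose the decoration so that the mark is off $T$ wherever $T$ contains two. We show that both sides count the following configurations, with $T$ as their set of active edges:
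\begin{equation}\label{eq:list}
\text{a single merge }1\otimes1\to x,\qquad\text{a single split }1\to x\otimes x .
\end{equation}

On the left of \eqref{eq:T} we have $e_z=\xi_z$. The terms of $[\nn,\xi_z]$ in which $z$ is passive cancel. What remains is $\xi_z\ba$ with $z$ an active ending circle, and $\bb\xi_z$ with $z$ an active starting circle. Consider a configuration of type A or C other than a single arc or a single linked pair. Its parallel arcs point the same way. By the description in the proof of Lemma~\ref{lem:shapes}, each active ending circle runs along the left of one arc and the right of another, visiting each of these crossings once. It therefore contains the mark of a crossing that it visits once, so it cannot be $z$. Dually, in the corresponding configurations of type B or D, each active starting circle contains the tail of one arc and the head of another, visiting each crossing once, so it cannot be $z$ either.

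This leaves single arcs, which give \eqref{eq:list}, and positive linked pairs with labels $1\to x$. Each such pair is counted twice, once through $\ba$ and once through $\bb$, and so cancels.

On the right of \eqref{eq:T}, consider the crossings visited by both $z$ and $z'$. Let $B$ consist of those marked on $z$, and $B'$ of those marked on $z'$. Then
\[
e_ze_{z'}=G_B\,\xi_z\,G_{B\cup B'}\,\xi_{z'}\,G_{B'}
=\Bigl(1+\sum_{f\in B}h_f\Bigr)\,\xi_z\xi_{z'}\,\Bigl(1+\sum_{e\in B'}h_e\Bigr).
\]
To see the second equality, note that where $G_{B\cup B'}$ acts, the edges of $z$ are labeled $1$ and those of $z'$ are labeled $x$. So each of its $h_c$ vanishes there. In the outer factors, products of two or more $h_c$ vanish, because two arcs, or two dual arcs, joining $z$ to $z'$ form a cycle.

Now sum over $(z,z')$. The terms of index zero cancel in pairs. The terms of index one give each configuration in \eqref{eq:list} once, since the mark of its arc lies on exactly one of the two circles. A term of index two is a circle with linked arcs $e$ and $f$ and labels $1\to x$. It arises with $e$ first precisely when surgery along $e$ separates the two marks, and likewise for $f$.

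The four endpoints cut the circle into four segments. Since $e$ and $f$ lie on opposite sides, one mark lies clockwise from the head of its arc and the other lies counterclockwise. So both marks lie in the same pair of opposite segments. Either surgery separates those two segments. The two conditions therefore agree, and the terms of index two cancel.
\end{proof}

\begin{lemma}\label{lem:n}
We have $\nn^2=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:e}, $\nn^2=(\nn+\ee)^2$, so $\nn^2$ commutes with $\ee$. Suppose $\nn^2\neq0$, and let $\omega$ be its nonzero part of lowest index. Then $\omega$ commutes with $\sum_z\xi_z$, the index-zero part of $\ee$. It is also independent of the decoration, because conjugation by $G_c$ does not alter the part of lowest index.

Every labeled configuration $R$ counted by $\omega$ is connected. Otherwise it would have one component for each factor of $\nn^2$, and the two orders would cancel. No edge changes its label, so the active labels of $R$ are all equal. We assume they are $1$; the other case is dual.

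Let $t$ be an active ending circle of $R$. The resulting entry of $\xi_t\omega$ must cancel against an entry of $\omega\xi_s$, for a starting circle $s$ with $|s|=|t|$. In that entry $\omega$ counts the same configuration with $s$ labeled $x$ and all other active starting circles labeled $1$. By the previous paragraph, $s$ is the only active starting circle. Hence $t$ is the only active ending circle.

Each factor of $\ba^2$ has one merge, so $R$ has two merges and therefore four arcs. Form the graph on these arcs whose edges are the linked pairs. It is bipartite. If it had a cycle, $R$ would have shape C and only one merge. So it is a forest, and we can orient the arcs so that no linked pair is positive. But in any term of $\ba^2$ on $R$, the factor applied first has one starting circle, so it has type C and contains a positive pair. Thus $\omega$ does not count $R$, a contradiction.
\end{proof}

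\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:e} to the decoration and to its reverse. With Lemmas~\ref{lem:formula} and~\ref{lem:n}, it gives
\[
\dd^2=\nn^2+\bigl([\nn,\ee]+\ee^2\bigr)+\bigl([\nn,\bar\ee]+\bar\ee^2\bigr)+[\ee,\bar\ee]=0 .
\]
The other two identities are Corollary~\ref{cor:commute}. Finally, the coefficient of $W^{k-2}$ in $\delta^2$ is the index-$k$ part of $\dd^2+H[\hh,\dd]+H^2\hh^2$.
\end{proof}

\section{Invariance}\label{sec:invariance}

\begin{proposition}\label{prop:invariance}
Decorated diagrams of isotopic links have complexes $\Ctot$ that are homotopy equivalent as bigraded complexes over $\F[H,W]$. For isotopic pointed links, the maps and the homotopies can be chosen to preserve $\Ctot^-$.
\end{proposition}

We need one observation about small circles.

\begin{lemma}\label{lem:small}
Suppose a labeled configuration contributes to $\delta$, and let $a$ be a starting circle labeled $1$ that is joined by an arc to a different circle. Then $a$ meets every arc, and the arcs joining $a$ to other circles all point to $a$ or all point away from it.
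\end{lemma}

\begin{proof}
Such a circle occurs only in types A and E, where the statement is part of the definition.
\end{proof}

Fix a disk containing some crossings. For a resolution $r$ of these crossings, let $C_r$ be the summand of $\Ctot$ lying over $r$. With the part of $\delta$ that preserves $r$, it is the complex of the partly resolved diagram, up to a shift. If $r$ has a closed circle $a$ inside the disk, then $C_r=C_r^1\oplus C_r^x$ according to the label of $a$. Each summand is a copy of the complex with $a$ erased.

Suppose $r'$ is obtained from $r$ by one surgery that merges $a$ into another strand. By Lemma~\ref{lem:small}, only index one contributes to the component $C_r^1\to C_{r'}$ of $\delta$. This component is therefore the obvious identification. Dually, if one surgery from $r'$ to $r$ splits off $a$, then the component $C_{r'}\to C_r^x$ is the obvious identification.

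Call a complex \emph{trivial} if it is the cone of an isomorphism. In a short exact sequence of complexes that splits as a sequence of graded modules, if the subcomplex or the quotient is trivial, then the other two terms are homotopy equivalent by the given map. This holds in any additive category, and in particular for graded modules with a distinguished submodule. All splittings and identifications below preserve the label at a basepoint outside the disk. So the assertion about $\Ctot^-$ needs no separate argument.

\begin{proof}[Proof of Proposition~\ref{prop:invariance}]
By Lemmas~\ref{lem:product} and~\ref{lem:conjugate}, reversing the arc at $c$ conjugates $\delta$ by $1+Wh_c$. This map has bidegree $(0,0)$ and preserves $\Ctot^-$, so we may choose decorations freely. The complex is unchanged by isotopy in $S^2$. It therefore suffices to treat the positive Reidemeister I move, the Reidemeister II move, and one Reidemeister III move, all away from the basepoint \cite[Section~3]{Kho03}.

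\emph{Reidemeister I.} The $0$-resolution of the kink contains a circle. The subcomplex $C_0^1\oplus C_1$ is trivial, and the quotient $C_0^x$ is the complex of the diagram without the kink.

\emph{Reidemeister II.} Order the two crossings so that the resolution $10$ contains a circle. The subcomplex $C_{10}^1\oplus C_{11}$ is trivial. In the quotient, $C_{01}$ is a subcomplex with trivial quotient $C_{00}\oplus C_{10}^x$. The complex $C_{01}$ is that of the diagram before the move.

\emph{Reidemeister III.} Write the move as $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ on three vertical strands. Take the crossings for which the $1$-resolution of $\sigma_i$ is the identity braid $I$ and the $0$-resolution is the cup-cap $U_i$. Orient all local arcs upward. The resolutions of $\sigma_1\sigma_2\sigma_1$ are as follows.
\[
\begin{array}{cccccccc}
000&010&100&001&110&011&101&111\\ \hline
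U_1&U_1\sqcup a&U_2U_1&U_1U_2&U_1&U_1&U_2&I
\end{array}
\]
The complexes of $\sigma_2\sigma_1$ and $\sigma_1\sigma_2$ have a common subcomplex, spanned by the resolutions $U_1$, $U_2$ and $I$. Let $Y$ be their direct sum with the two copies of this subcomplex identified.

The quotient complex $C_{000}\oplus C_{010}^x$ is trivial. Let $K$ be the subcomplex spanned by the remaining summands. It is the sum of $C_{010}^1$, the complex of $\sigma_2\sigma_1$ (resolutions $1{*}{*}$), and the complex of $\sigma_1\sigma_2$ (resolutions ${*}{*}1$). Define $\pi\colon K\to Y$ to be zero on $C_{010}^1$ and the natural map on the other two.

The components of $\delta$ from $C_{010}^1$ to $C_{110}$ and to $C_{011}$ are the obvious identifications, so they cancel in $Y$. The component to $C_{111}$ vanishes by Lemma~\ref{lem:small}, since one of its two local arcs points to $a$ and the other points away. Hence $\pi$ is a chain map. It is split surjective on modules. Its kernel is the sum of $C_{010}^1$ and the diagonal of $C_{110}\oplus C_{011}$, which is trivial. So the complex of $\sigma_1\sigma_2\sigma_1$ is equivalent to $Y$. The definition of $Y$ is symmetric in the two indices, so the same holds for $\sigma_2\sigma_1\sigma_2$.

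It remains to check gradings. The first move adds one to $n_+$ and adds a circle labeled $x$. The second adds one to each of $n_+$, $n_-$ and $|u|$. The third changes none of these numbers. In each case $\grh$ and $\grq$ are preserved.
\end{proof}

\section{Properties}\label{sec:properties}

From now on diagrams are drawn in the plane and checkerboard colored, with the unbounded region white. Setting $H=1$ and $W=0$ gives the cube complex of the Frobenius algebra $\F[x]/(x^2+x)$. Let $V$ be its homology. We use two known facts about it.

\begin{enumerate}[label=(BN-\arabic*),leftmargin=*]
\item\label{bn:basis} \cite{Lee,Tur} The space $V$ has a $\grh$-homogeneous basis $\gBN(o)$ indexed by the orientations $o$ of the link. The class $\gBN(o)$ is represented in the resolution compatible with $o$, by labeling a circle $x$ if it is oriented as the boundary of the black region and $1+x$ otherwise. For a knot, both classes have $\grh=0$.
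\item\label{bn:maps} \cite{Ras,LS} Present a connected cobordism from an oriented knot $(K_1,o_1)$ to an oriented knot $(K_2,o_2)$ as a movie. Let births, deaths and saddles act through the Frobenius algebra, and let Reidemeister moves act by preserving the basis in \ref{bn:basis}. Then the composite sends $\gBN(\pm o_1)$ to $\gBN(\pm o_2)$.
\end{enumerate}

For a point $p$ on an edge, let $x_p$ be multiplication by $x$ on the circle through $p$. By \ref{bn:basis}, $\gBN(o)$ is an eigenvector of $x_p$, and its eigenvalue, $0$ or $1$, records the direction of $o$ at $p$. So the joint eigenspaces of the $x_p$ on $V$ are exactly the lines spanned by the $\gBN(o)$.

\begin{proposition}\label{prop:rank}
For an $l$-component link, the homologies of
\[
\Ctot/(H-1),\qquad H^{-1}\Ctot,\qquad \Cf=\Ctot/(H-1,W-1)
\]
are free of rank $2^l$ over $\F[W]$, $\F[H^{\pm1},W]$ and $\F$, respectively. The first has a canonical homogeneous basis $\tilde g(o)$ that reduces to $\gBN(o)$ at $W=0$. It induces bases of the other two.
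\end{proposition}

\begin{lemma}\label{lem:X}
For each $p$ there is a chain map $X_p$ of $\Ctot$, of bidegree $(0,-2)$, that reduces to $x_p$ at $W=0$. Any two such maps, as constructed below, commute up to homotopy.
\end{lemma}

\begin{proof}
Add a decorated positive kink at $p$, and let $X_p$ be the component $C_0^x\to C_1$ of the new differential. Both summands are copies of $\Ctot$, and $\delta^2=0$ says that $X_p$ is a chain map. At $W=0$ it is the merge with a circle labeled $x$, which is $x_p$. Now add two kinks, and consider the component of $\delta^2=0$ from the part of $C_{00}$ with both small circles labeled $x$ to $C_{11}$. It says that the component of $\delta$ between these summands is a null-homotopy of $[X_p,X_{p'}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
The complex $C=\Ctot/(H-1)$ is finitely generated, free and $\grh$-graded over $\F[W]$. Cancel matrix entries equal to $1$ until none remain. This gives a homotopy equivalent complex $V\otimes\F[W]$ whose differential $\delta'$ is divisible by $W$. The $X_p$ transfer to chain maps of this complex that reduce to the $x_p$.

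Suppose $\delta'\neq0$, and let $W^r\delta_r$ be its term of lowest order in $W$. Then $\delta_r$ commutes with every $x_p$, so it preserves each line spanned by a $\gBN(o)$. But it raises $\grh$ by $r+1$, so it vanishes on each line. This contradiction shows that $\delta'=0$, so $C\simeq V\otimes\F[W]$ with zero differential.

On $H_*(C)$, all the maps $X_p$ of Lemma~\ref{lem:X} commute and preserve $\grh$. Each $X_p^2+X_p$ takes values in $W\cdot H_*(C)$, so it is nilpotent on each graded piece. Thus $H_*(C)$ is the direct sum of the joint generalized eigenspaces. These are free graded submodules, and modulo $W$ they become the lines spanned by the $\gBN(o)$. Each therefore has a unique homogeneous generator $\tilde g(o)$.

Setting $W=1$ in the homotopy equivalence gives the statement for $\Cf$. Finally, all quantum gradings have the same parity, so $H^{-1}\Ctot$ is the direct sum of the translates of one $\grq$-graded piece by the powers of $H$. That piece is a complex over $\F[W/H]$, and setting $H=1$ maps it isomorphically to $C$. This gives the statement for $H^{-1}\Ctot$.
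\end{proof}

\section{Concordance invariants}\label{sec:concordance}

Let $K$ be a knot with orientation $o$, and let $g(\pm o)\in H_*(\Cf)$ be the images of $\tilde g(\pm o)$.

\begin{definition}[\cite{SSS}]
A subset $\U\subset\Z\times(2\Z+1)$ is a \emph{centered upright set} if it is closed under increasing either coordinate and contains $(0,1)$ but not $(0,-1)$. For even $n$, let $\mathcal F_n\subseteq\Cf$ be spanned by the generators whose bigradings lie in $\U+(0,n)$. For a homology class $y$, let $\nu(y)$ be the supremum of the $n$ such that $y$ has a representative in $\mathcal F_n$. Set
\[
s^\U_{\pm o}(K)=\nu(g(\pm o))+2,\qquad s^\U_{o,-o}(K)=\nu(g(o)+g(-o)).
\]
\end{definition}

\begin{proposition}\label{prop:genus}
Each of these numbers $s^\U_*$ is a finite knot invariant and vanishes on the unknot. If there is a connected oriented cobordism of genus $g$ from $K_1$ to $K_2$, then
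\[
|s^\U_*(K_1)-s^\U_*(K_2)|\leq2g .
\]
In particular $|s^\U_*(K)|\leq2g_4(K)$.
\end{proposition}

\begin{proof}
Present the cobordism as a movie. To a Reidemeister move assign the equivalence of Section~\ref{sec:invariance}. To a birth assign the map that adds a circle labeled $1$, and to a death the map that takes the coefficient of $x$. For a saddle, insert a crossing whose two resolutions are the two frames, and take the component $C_0\to C_1$ of $\delta$. These chain maps have bidegrees $(0,0)$, $(0,1)$, $(0,1)$ and $(0,-1)$. Their composite $f$ has bidegree $(0,-2g)$.

At $H=1$ and $W=0$, the last three maps are those of the Frobenius algebra. The inclusions and projections used for a Reidemeister move commute with $x_p$ for $p$ outside the disk. Every link component has such a point, so the move preserves the basis $\gBN(o)$. By \ref{bn:maps}, $f$ sends $\gBN(\pm o_1)$ to $\gBN(\pm o_2)$. For a knot, reduction modulo $W$ is an isomorphism from the degree-zero homology of $\Ctot/(H-1)$ to $V$. So $f$ sends $\tilde g(\pm o_1)$ to $\tilde g(\pm o_2)$, and hence $g(\pm o_1)$ to $g(\pm o_2)$.

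Both variables have nonpositive bidegrees, so at $H=W=1$ the map $f$ carries $\mathcal F_n$ into $\mathcal F_{n-2g}$. Therefore $s^\U_*(K_2)\geq s^\U_*(K_1)-2g$. The reversed cobordism gives the opposite inequality.

An isotopy has $g=0$, which proves invariance for oriented knots. Moving the point at infinity to an adjacent region leaves the complex unchanged and exchanges the two colors, and so exchanges $g(o)$ and $g(-o)$. Thus the orientation is immaterial. For the crossingless unknot, the classes $g(\pm o)$ are $x$ and $1+x$, where $x$ and $1$ have bigradings $(0,-1)$ and $(0,1)$. All three numbers are then zero. Finiteness and the bound on $g_4$ follow by taking a cobordism to the unknot.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATZ} A.~Alishahi, L.~Truong and M.~Zhang, \emph{Khovanov homology and the involutive Heegaard Floer homology of branched double covers}, arXiv:2305.07172.

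\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{BM} D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

\bibitem{CPS} B.~Cooper, P.~Paul and N.~Seguin, \emph{An incompatibility between spectrification and the Szab\'o spectral sequence}, arXiv:2112.09030.

\bibitem{HN} M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

\bibitem{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{Kho03} M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem{Lee} E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

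\bibitem{Lin} F.~Lin, \emph{Bar-Natan's deformation of Khovanov homology and involutive monopole Floer homology}, Math. Ann. \textbf{373} (2019), 489--516.

\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{A refinement of Rasmussen's $s$-invariant}, Duke Math. J. \textbf{163} (2014), 923--952.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem{Paul} P.~Paul, \emph{On the uniqueness of Sarkar--Seed--Szab\'o construction}, arXiv:2111.08612.

\bibitem{Ras} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem{Rob} L.~Roberts, \emph{Totally twisted Khovanov homology}, Geom. Topol. \textbf{19} (2015), 1--59.

\bibitem{Sal} A.~Saltz, \emph{Invariants of knotted surfaces from link homology and bridge trisections}, arXiv:1809.06327.

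\bibitem{SSS} S.~Sarkar, C.~Seed and Z.~Szab\'o, \emph{A perturbation of the geometric spectral sequence in Khovanov homology}, Quantum Topol. \textbf{8} (2017), 571--628.

\bibitem{Seed} C.~Seed, \emph{Computations of Szab\'o's geometric spectral sequence in Khovanov homology}, arXiv:1110.0735.

\bibitem{Sz} Z.~Szab\'o, \emph{A geometric spectral sequence in Khovanov homology}, J. Topol. \textbf{8} (2015), 1017--1044.

\bibitem{TZ} L.~Truong and M.~Zhang, \emph{Annular link invariants from the Sarkar--Seed--Szab\'o spectral sequence}, arXiv:1909.05191.

\bibitem{Tur} P.~Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications \textbf{15} (2006), 1335--1356.

\end{thebibliography}

\end{document}
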